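\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,indentfirst}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Classification of rogue periodic waves of the mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogue waves on the {\em cn}-periodic wave of the focusing modified Korteweg--de Vries (mKdV) equation are known from explicit Darboux transformations. We prove that there are no others. Every smooth solution which approaches the {\em cn}-periodic wave, together with two derivatives, as $|x|+|t|\to\infty$ is obtained from this wave by finitely many two-fold Darboux transformations at the branch points of the spectrum. No rate of convergence is assumed. The solutions of order $N$ are parameterized by $\C^N$, and their largest magnification factor is $2N+1$. We also prove that every smooth solution with bounded derivatives, other than a translate of the {\em dn}-periodic wave, stays at a positive uniform distance from all such translates for all times. Hence the {\em dn}-periodic wave supports no rogue waves at all.
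\end{abstract}

\section{Introduction}

Rogue waves are large disturbances which grow out of a regular wave field and then fade back into it. Since the work of Peregrine \cite{Per} on the nonlinear Schr\"odinger (NLS) equation, they have been modeled by exact solutions of integrable equations, usually produced by Darboux transformations. Such a construction does not tell whether all rogue waves have been found. When it fails, it does not tell whether rogue waves are absent.

We answer both questions for the focusing mKdV equation
\begin{equation}\label{mKdV}
u_t+6u^2u_x+u_{xxx}=0
\end{equation}
and its periodic waves
\[
u_{\rm dn}=\dn(x-ct;k),\quad c=2-k^2,\qquad\qquad u_{\rm cn}=k\cn(x-ct;k),\quad c=2k^2-1 .
\]
Throughout, $k\in(0,1)$, $k'=\sqrt{1-k^2}$, and solutions of (\ref{mKdV}) are real and smooth. The Lax pair \cite{AKNS} for (\ref{mKdV}) is
\begin{equation}\label{Lax}
\varphi_x=U\varphi,\qquad \varphi_t=V\varphi,
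\end{equation}
where
\[
U=\begin{pmatrix}\lambda&u\\-u&-\lambda\end{pmatrix},\quad
V=\begin{pmatrix}-4\lambda^3-2\lambda u^2&-4\lambda^2u-2\lambda u_x-2u^3-u_{xx}\\
4\lambda^2u-2\lambda u_x+2u^3+u_{xx}&4\lambda^3+2\lambda u^2\end{pmatrix}.
\]
The first equation in (\ref{Lax}) is the AKNS spectral problem.

Chen and Pelinovsky \cite{CP1} applied Darboux transformations at the branch points
\[
\lambda_\pm=\tfrac12(1\pm k')\quad\mbox{for }u_{\rm dn},\qquad\qquad \lambda_I=\tfrac12(k+ik')\quad\mbox{for }u_{\rm cn}.
\]
If $\varphi=(\varphi_1,\varphi_2)^t$ is a nonzero solution of (\ref{Lax}) with $\lambda=\lambda_I$, their two-fold transformation is
\begin{equation}\label{DT}
\tilde u=u+\frac{4(\lambda_I^2-\bar\lambda_I^2)\left[\lambda_I\varphi_1\varphi_2(\bar\varphi_1^2+\bar\varphi_2^2)-\bar\lambda_I\bar\varphi_1\bar\varphi_2(\varphi_1^2+\varphi_2^2)\right]}
{(\lambda_I^2+\bar\lambda_I^2)|\varphi_1^2+\varphi_2^2|^2-2|\lambda_I|^2\left(4|\varphi_1\varphi_2|^2+|\varphi_1^2-\varphi_2^2|^2\right)} .
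\end{equation}
From $u=u_{\rm cn}$ they obtained a solution which approaches $-u_{\rm cn}$ as $|x|+|t|\to\infty$ and has the magnification factor $3$ at the origin. From $u_{\rm dn}$ they obtained only an algebraic soliton, and they argued from the modulational stability of $u_{\rm dn}$ \cite{BHJ} that this wave has no proper rogue wave.

The construction was later extended to the general periodic travelling wave \cite{CP2}. Rogue waves of higher order on elliptic backgrounds were found for the NLS equation in \cite{FLT,SF}, and for several AKNS equations including (\ref{mKdV}) by Ling and Sun \cite{LS}, who also related the localization of their solutions to modulational instability. Sharp amplitude bounds for finite-gap solutions were proved in \cite{BT,Wr}. In all these works the solution belongs to an algebraic class from the outset. To our knowledge, neither the completeness of the known families nor the nonexistence on $u_{\rm dn}$ has been proved.

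Our two theorems concern arbitrary solutions of (\ref{mKdV}).

\begin{theorem}\label{thm-dn}
Let $u$ solve (\ref{mKdV}) for $x\in\R$ and $t$ in an open interval $J$. Assume that $u,u_x,u_{xx}$ are bounded on $\R\times J'$ for every compact $J'\subset J$. If
\begin{equation}\label{dn-hyp}
\inf_{t\in J}\ \inf_{x_0\in\R}\ \sup_{x\in\R}|u(x,t)-\dn(x-x_0;k)|=0,
\end{equation}
then $u(x,t)=\dn(x-ct-x_0;k)$ for some $x_0\in\R$.
\end{theorem}

In \cite[Definition 1]{CP2}, a rogue wave is a solution outside the orbit of the periodic wave whose uniform distance to this orbit tends to zero as $t\to\pm\infty$. Theorem \ref{thm-dn} excludes such solutions for $u_{\rm dn}$, even if the distance tends to zero only along one sequence of times. No decay in $x$ is needed.

Let $\cS^\pm$ be the set of solutions of (\ref{mKdV}) on $\R^2$ such that
\begin{equation}\label{class}
\partial_x^j\,(u\mp u_{\rm cn})\to0\quad\mbox{as }|x|+|t|\to\infty,\qquad j=0,1,2,
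\end{equation}
and let $\cS=\cS^+\cup\cS^-$. If $u_{xxx}$ is bounded, the cases $j=1,2$ follow from $j=0$ by interpolation.

\begin{theorem}\label{thm-cn}
A solution belongs to $\cS$ if and only if it is obtained from $u_{\rm cn}$ or $-u_{\rm cn}$ by finitely many transformations (\ref{DT}). Call the least number $N$ of transformations the order of the solution. Then:
\begin{itemize}
\item[(a)] The solutions of order $N$ in each of $\cS^\pm$ are in one-to-one correspondence with $\C^N$.
\item[(b)] They satisfy $|u(x,t)|\le(2N+1)k$ on $\R^2$. Up to translations and the change of sign, exactly one solution of order $N$ attains this bound.
\end{itemize}
\end{theorem}

For $N=1$, the extremal solution is the rogue wave of \cite{CP1}. The main content of Theorem \ref{thm-cn} is the ``only if'' part. Solutions of higher order were already constructed in \cite{LS}, and the bound in (b) follows from a standard estimate once the classification is known.

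Since (\ref{class}) contains no rate, inverse scattering is not available, and two kinds of slowly decaying waves have to be ruled out. The first is dispersive radiation. On the zero background, all small localized data disperse \cite{GPR}, so there is no classification of this kind for $k=0$. Kamvissis and Teschl \cite{KT} (see also \cite{MT}) found, for short-range perturbations, that radiation modulates the phase of a periodic background. We use this mechanism in reverse: the phase in (\ref{class}) is the same in all directions, and this leaves no room for radiation. The argument is in the spirit of the sum rules of Killip and Simon \cite{KS}. The second kind corresponds to essential singularities in the spectral plane, which do occur for the NLS rogue waves of infinite order \cite{BLM}. We exclude them by a quasiconformal change of variables in the $(x,t)$ plane. What remains is a singular spectral curve, and Darboux transformations remove its singularities as in the KdV theory \cite{EK}.

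Theorem \ref{thm-dn} rests on a monotone phase built from two solutions of (\ref{Lax}) at $\lambda_\pm$. The joint use of solutions at both edges of a band is familiar from the work of Damanik and Killip \cite{DK} on discrete Schr\"odinger operators.

We do not treat the general travelling waves of \cite{CP2}, nor solutions on $u_{\rm cn}$ which are localized in time only.

Section 2 describes the Bloch solutions at the two periodic waves. Theorem \ref{thm-dn} is proved in Section 3. The Weyl solutions for $u\in\cS$ are constructed in Section 4, continued to the branch points in Section 5, and continued across the imaginary axis in Section 6. Theorem \ref{thm-cn} is proved in Section 7. Appendix A verifies two properties of the Floquet exponents.

\section{Bloch solutions of the AKNS spectral problem}

Here we collect the facts about the background. Let $Q(\xi)$ be $\dn(\xi;k)$ or $k\cn(\xi;k)$. Its period is $L=2K$ or $L=4K$, where $K=K(k)$ is the complete elliptic integral, and
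\[
Q''+2Q^3=cQ,\qquad (Q')^2+Q^4=cQ^2+d,
\]
with $d=-k'^2$ or $d=k^2k'^2$ respectively. In the variables $X=(\xi,t)$, $\xi=x-ct$, system (\ref{Lax}) reads
\begin{equation}\label{LaxA}
d\varphi=\cA(\lambda,u)\varphi,\qquad \cA=U\,d\xi+(V+cU)\,dt .
\end{equation}
The determinant of two solutions is constant. Since $\cA(-\bar\lambda,u)=-\cA(\lambda,u)^\dagger$, the norm $|\varphi|$ is constant if $\lambda\in i\R$.

We use the Pauli matrices $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $u=Q$ we have $V+cU=-4\lambda W_0$ with
\[
W_0(\xi,\lambda)=\left(\lambda^2+\tfrac12Q^2-\tfrac c4\right)\sigma_3+\lambda Q\,\sigma_3\sigma_1+\tfrac12Q'\sigma_1 .
\]
This matrix satisfies $\partial_\xi W_0=[U,W_0]$ and $W_0^2=P(\lambda)I$, where
\[
P(\lambda)=\left(\lambda^2-\tfrac c4\right)^2+\tfrac d4 .
\]
The roots of $P$ are $\pm\lambda_+,\pm\lambda_-$ for {\em dn} and $\pm\lambda_I,\pm\bar\lambda_I$ for {\em cn}. We set
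\[
\Gamma=\{z=(\lambda,y):\ y^2=P(\lambda),\ \Re\lambda\ge0\},\qquad \Gamma^\circ=\{z\in\Gamma:\ \Re\lambda>0,\ y\neq0\},
\]
and $z^*=(\lambda,-y)$.

At $\xi=0$ we have $W_0(1,\pm1)^t=f_\pm\cdot(1,\mp1)^t$, where $f_\pm=\lambda^2\pm Q(0)\lambda+\frac12Q(0)^2-\frac c4$ and $f_+f_-=P$. The coefficients of $f_+$ are positive, so $f_+\neq0$ on $\Gamma$. Hence
\begin{equation}\label{v}
v(z)=\frac12\begin{pmatrix}1\\-1\end{pmatrix}+\frac{y}{2f_+}\begin{pmatrix}1\\1\end{pmatrix}
\end{equation}
is holomorphic on $\Gamma$ and spans $\ker(W_0(0,\lambda)-y)$. It is normalized by $\ell v=1$, where $\ell\varphi:=\varphi_1-\varphi_2$, and $\det(v(z),v(z^*))=-y/f_+$. Let $\psi^0(X,z)$ be the solution of (\ref{LaxA}) with $u=Q$ and $\psi^0(0,z)=v(z)$.

\begin{proposition}\label{p-bloch}
We have $\psi^0=e^{p\xi+qt}\hat\psi(\xi,z)$, where $\hat\psi$ is $L$-periodic, $e^{pL}$ is holomorphic on $\Gamma$, and
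\begin{equation}\label{pq}
q=-4\lambda y,\qquad dp=\frac{\lambda^2-E_*}{y}\,d\lambda,\qquad E_*=\frac c4-\frac m2,\qquad m=\frac1L\int_0^LQ^2d\xi .
\end{equation}
Moreover, $p(z^*)=-p(z)$ modulo $2\pi i/L$, and $\Re p=0$ if $y=0$ or $\lambda\in i\R$.
\end{proposition}

\begin{proof}
The line $\ker(W_0-y)$ is $L$-periodic and is preserved by (\ref{LaxA}). This gives the form of $\psi^0$ and the value of $q$. The eigenvalues $e^{p(z)L}$ and $e^{p(z^*)L}$ of the monodromy matrix have product one, and they are unimodular for $\lambda\in i\R$. Since $\partial_\lambda U=\sigma_3$, the first-order perturbation formula for the monodromy shows that $dp/d\lambda$ is the mean value of ${\rm tr}\,[\frac12(I+W_0/y)\sigma_3]$. This is (\ref{pq}).
\end{proof}

\begin{proposition}\label{p-normal}
Let $\lambda_0$ be $\lambda_\pm$ for dn or $\lambda_I$ for cn. There exist constants $\gamma\ne0$ and $\nu$, and a smooth invertible $2L$-periodic matrix $G(\xi)$ whose first column spans $\ker W_0(\xi,\lambda_0)$, such that $\varphi=G\chi$ transforms (\ref{LaxA}) to
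\begin{equation}\label{normal}
d\chi=\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}dZ+\cR\right]\chi,\qquad Z=\xi+\nu t,\qquad \cR=G^{-1}[\cA(\lambda,u)-\cA(\lambda_0,Q)]G .
\end{equation}
For $\varphi=\psi^0$ and $z$ near $(\lambda_0,0)$, we have uniformly in $X$
\begin{equation}\label{slope}
\chi_2/\chi_1=\gamma y+O(y^2),\qquad \Re p=\Re(\gamma y)+O(y^2).
\end{equation}
In the dn case $G$ and $\gamma$ are real. In the cn case $\Im\nu\ne0$.
\end{proposition}

\begin{proof}
Near $(\lambda_0,0)$, $y$ is a local coordinate and $\lambda$ is even in $y$. We define
\[
\gamma=\partial_yp|_{y=0}=\frac{2(\lambda_0^2-E_*)}{P'(\lambda_0)},\qquad
\nu=\frac{\partial_yq|_{y=0}}{\gamma}=-\frac{8\lambda_0^2(\lambda_0^2-c/4)}{\lambda_0^2-E_*}.
\]
For {\em dn}, $\lambda_\pm^2-E_*=\frac12(m\pm k')$ is positive, by the Cauchy--Schwarz inequality and $\dn(\xi)\dn(\xi+K)=k'$. For {\em cn}, $\lambda_I^2=\frac c4+\frac i2kk'$ is not real and has modulus $\frac14$, while $0<m<k^2$ gives
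\begin{equation}\label{Estar}
-\tfrac14<E_*<\tfrac c4<\tfrac14 .
\end{equation}
Thus $\gamma\ne0$ in both cases. For {\em cn}, $\Im\nu=-4kk'(\frac1{16}-\frac c4E_*)|\lambda_I^2-E_*|^{-2}<0$.

At $y=0$, both $g_1=\psi^0$ and $\gamma^{-1}\partial_y\psi^0=Zg_1+g_2$ solve (\ref{LaxA}) with $u=Q$, $\lambda=\lambda_0$. Here $g_1,g_2$ depend only on $\xi$ and are $2L$-periodic. Differentiating $W_0\psi^0=y\psi^0$ gives $W_0g_2=g_1/\gamma$, so $G=(g_1,g_2)$ is invertible. The two solutions become $\chi=(1,0)^t$ and $\chi=(Z,1)^t$, which proves (\ref{normal}). Finally, $\psi^0$ is proportional to $g_1+\gamma yg_2+O(y^2)$.
\end{proof}

By (\ref{normal}), the ratio $w=\chi_1/\chi_2$ satisfies
\begin{equation}\label{Ric}
dw=dZ+\cR_{12}+(\cR_{11}-\cR_{22})w-\cR_{21}w^2 .
\end{equation}

The next proposition is proved in Appendix A. Let $\rho(\lambda)$ be the branch of $\sqrt{P(\lambda)}$ near $i\R$ which is positive on $i\R$. Note that $\rho\sim-\lambda^2$ at infinity.

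\begin{proposition}\label{p-exp}
Let $Q=k\cn$.
\begin{itemize}
\item[(a)] The functions $\Re p$ and $\Re q$ have no common zero on $\Gamma^\circ$.
\item[(b)] There exist $\tau\in\R$ and $\delta\in(0,k/4)$ such that $\Re(1/\rho)>0$ and $\Re(\tau p+q)>0$ at all points $z=(\lambda,-\rho(\lambda))$ with $0<\Re\lambda\le2\delta$.
\end{itemize}
\end{proposition}

We also use the {\em roughness} of exponential dichotomies \cite[Lecture 4]{Cop}. If a linear system with bounded coefficients has an exponential dichotomy on $\R$, then so does every system close to it in the supremum norm. The stable and unstable subspaces depend continuously on the coefficients in this norm, uniformly on $\R$. They are obtained by a contraction argument, so they inherit holomorphic dependence on parameters.

\section{Nonexistence of rogue {\em dn}-periodic waves}

Here we prove Theorem \ref{thm-dn}, working in the original variables $(x,t)$. By (\ref{dn-hyp}), there are $t_n$ and $x_n$ such that
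\[
\varepsilon_n:=\sup_x|u(x,t_n)-\dn(x-x_n)|\to0 .
\]

\begin{proposition}\label{p-edge}
For each $\lambda_0\in\{\lambda_-,\lambda_+\}$, system (\ref{Lax}) with $\lambda=\lambda_0$ has a real nonzero solution $\varphi$ such that the angle between $\varphi(x,t_n)$ and $\ker W_0(x-x_n,\lambda_0)$ tends to zero uniformly in $x$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be a short open real interval outside $[\lambda_-,\lambda_+]$ with end point $\lambda_0$. For $\lambda\in\mathcal I$, $y$ is real and $\Re p\ne0$ by (\ref{slope}). Hence the AKNS problem with the potential $\dn$ has a dichotomy. By roughness, so does the problem with the potential $u(\cdot,t_n)$, for some $n$ depending on $\lambda$. The transfer matrix from $(x,t_n)$ to $(x,t)$ and its inverse are bounded in $x$, because $V$ is bounded. Therefore the dichotomy holds for all $t\in J$ and all $\lambda\in\mathcal I$, and the unstable line is spanned by a real solution $\varphi(x,t;\lambda)$ of both equations (\ref{Lax}).

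Let $w_n(x;\lambda)$ be the ratio of the components of $G(x-x_n)^{-1}\varphi(x,t_n;\lambda)$, and let
\[
d_n(\lambda)=\inf_x|w_n(x;\lambda)|\in[0,\infty].
\]
By roughness, $d_n$ is continuous on $\mathcal I$. By (\ref{Ric}),
\[
|\partial_xw_n-1|\le C(|\lambda-\lambda_0|+\varepsilon_n)(1+w_n^2).
\]

Fix $R>0$. We choose $\lambda_R\in\mathcal I$ close to $\lambda_0$ and then $n_R$, so that two properties hold for $n\ge n_R$. First, $d_n(\lambda_R)\ge R$, which is possible by (\ref{slope}) and roughness. Second, for all $\lambda$ between $\lambda_R$ and $\lambda_0$, we have $\partial_xw_n\ge\frac12$ wherever $|w_n|\le R$. For such $\lambda$, the inequality $d_n(\lambda)<R$ forces $w_n$ to vanish somewhere. Thus $d_n$ takes no values in $(0,R)$, and by continuity $d_n(\lambda)\ge R$ for all such $\lambda$.

Now normalize $\varphi$ to a unit vector at one point, and let $\lambda\to\lambda_0$ along a sequence for which these vectors converge. The limiting solution satisfies $|w_n|\ge R$ for every $R$ and all $n\ge n_R$.
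\end{proof}

The polar angle $\theta$ of a real solution of the AKNS problem satisfies $\theta_x=-u-\lambda\sin2\theta$. Let $\theta_\pm$ be two such angles at $\lambda_\pm$, and let $\alpha=\theta_+-\theta_-$ and $\beta=\theta_++\theta_-$. Since $\lambda_++\lambda_-=1$ and $\lambda_+-\lambda_-=k'$, the two equations are equivalent to
\begin{equation}\label{ab}
\begin{aligned}
\alpha_x&=-k'\sin\beta\cos\alpha-\cos\beta\sin\alpha,\\
\beta_x&=-2u-\sin\beta\cos\alpha-k'\cos\beta\sin\alpha .
\end{aligned}
\end{equation}
We define
\[
\Delta(\alpha)=\sqrt{k'^2\cos^2\alpha+\sin^2\alpha},\qquad \mathcal F(\alpha)=\int_0^\alpha\frac{ds}{\Delta(s)},\qquad \Phi=\mathcal F(\alpha)-x .
\]
Note that $\mathcal F(\alpha+\pi)=\mathcal F(\alpha)+2K$ and $\mathcal F^{-1}(x)=\frac\pi2+{\rm am}(x-K)$. Hence $\Delta(\mathcal F^{-1}(x))=\dn(x-K)=k'/\dn(x)$.

\begin{proposition}\label{p-phase}
For every solution of (\ref{ab}) on $\R$, the phase $\Phi$ is nonincreasing in $x$. If $\Phi$ is constant, then $u=\dn(x+\Phi)$. Conversely, for $u=\dn(x)$ the lines $\ker W_0(x,\lambda_\pm)$ have angles for which $\Phi=0$.
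\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\alpha_x\le\Delta(\alpha)$, so $\Phi_x\le0$. Equality holds if and only if
\begin{equation}\label{eq-case}
\sin\beta=-k'\cos\alpha/\Delta,\qquad \cos\beta=-\sin\alpha/\Delta .
\end{equation}
If (\ref{eq-case}) holds for all $x$, differentiation gives $\beta_x=-k'/\Delta$. The second equation in (\ref{ab}) becomes $\beta_x=-2u+k'/\Delta$. Hence $u=k'/\Delta(\alpha)=\dn(x+\Phi)$.

Conversely, let $\alpha=\mathcal F^{-1}(x)$ and define $\beta$ by (\ref{eq-case}) with $\beta(0)=-\pi/2$. The same computation shows that (\ref{ab}) holds with $u=\dn(x)$. We have $\theta_\pm(0)=-\pi/4$, and $(1,-1)^t$ spans $\ker W_0(0,\lambda_\pm)$ by (\ref{v}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dn}]
Let $\theta_\pm(x,t)$ be continuous angles of the solutions in Proposition \ref{p-edge}. By Propositions \ref{p-edge} and \ref{p-phase}, the oscillation of $\Phi(\cdot,t_n)$ over $\R$ tends to zero. Since $V$ is bounded, $\Phi_t$ is bounded on each $\R\times J'$. Hence the monotone limits $\Phi_\pm(t)=\lim_{x\to\pm\infty}\Phi(x,t)$ are finite and locally Lipschitz in $t$, and
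\begin{equation}\label{osc}
\Phi_-(t_n)-\Phi_+(t_n)\to0 .
\end{equation}

Fix $t$ and translate $(u,\alpha,\beta)$ by $4Kj$ in $x$, with $j\to\pm\infty$. The functions $\alpha(x+4Kj,t)-2\pi j$ converge to $\mathcal F^{-1}(x+\Phi_\pm(t))$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the translates of $u$ and of $\beta$ (modulo $2\pi$) converge locally uniformly. The limit solves (\ref{ab}) and has the constant phase $\Phi_\pm(t)$. By Proposition \ref{p-phase},
\[
u(x+4Kj,t)\to\dn(x+\Phi_\pm(t))\quad\mbox{as }j\to\pm\infty
\]
for every $(x,t)$. By dominated convergence, both limits solve $u_t+(2u^3+u_{xx})_x=0$ in the sense of distributions. This gives $\Phi_\pm'=-c$.

Thus $\Phi_--\Phi_+$ is constant, and it is zero by (\ref{osc}). By monotonicity, $\Phi(x,t)=-ct-x_0$ for some $x_0$. Proposition \ref{p-phase} completes the proof.
\end{proof}

\section{Weyl solutions on the {\em cn}-periodic background}

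Here we construct the analogues of the Bloch solutions for $u\in\cS$. From now on $Q=k\cn$. In Sections 4--6 we take $u\in\cS^+$. The results carry over to $\cS^-$ by a translation, since $-Q(\xi)=Q(\xi+2K)$.

\begin{proposition}\label{p-weyl}
For every $z\in\Gamma^\circ$, system (\ref{LaxA}) has a solution $\psi(X,z)$, unique up to a constant factor, such that
\begin{equation}\label{growth}
\log|\psi(X,z)|=\Re(p\xi+qt)+o(|X|)\quad\mbox{as }|X|\to\infty .
\end{equation}
It can be chosen locally holomorphic in $z$, and it is linearly independent of $\psi(X,z^*)$. The angle between the complex lines spanned by $\psi(X,z)$ and $\psi^0(X,z)$ tends to zero as $|X|\to\infty$. Both limits are locally uniform in $z$.
\end{proposition}

\begin{proof}
Write $\varphi=\eta_1\hat\psi(\xi,z)+\eta_2\hat\psi(\xi,z^*)$, with $p(z^*)=-p(z)$. By (\ref{class}),
\begin{equation}\label{diag}
d\eta=[\sigma_3\,d(p\xi+qt)+o(1)]\,\eta\quad\mbox{as }|X|\to\infty .
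\end{equation}
The linear function $h(X)=\Re(p\xi+qt)$ is nonzero by Proposition \ref{p-exp}(a). The Riccati equation for $\eta_2/\eta_1$ shows that the cone $|\eta_2|\le|\eta_1|$ is preserved along any segment on which $h$ increases at least at a fixed positive rate, provided the segment is far enough from the origin.

Take a straight line on which $h$ is not constant. By roughness, exactly one solution, up to a factor, decays at the end where $h\to-\infty$, and it lies in the cone far out on this end. We claim that this solution does not depend on the line. Let $\psi$ correspond to one line, and let $X$ be any far point on the corresponding end of another. Join $X$ to a much farther point $X'$ on the first line. The segment from $X'$ to $X$ lies in the half-plane $h\le h(X)$ and is almost parallel to the first line. Hence $\psi(X)$ lies in the cone. In the cone $d\log|\eta_1|=dh+o(1)$, so $\psi$ decays along the second line as well.

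Now fix two orthogonal directions in which $h$ is not constant. One of the two lines through $X$ in these directions is at distance at least $|X|/\sqrt2$ from the origin. For large $|X|$, the perturbation in (\ref{diag}) is small on this whole line. By roughness, $\psi(X,z)$ is holomorphic in $z$ and $\eta_2/\eta_1\to0$, locally uniformly in $z$. Likewise $\eta_1/\eta_2\to0$ for $\psi(X,z^*)$, so the two solutions are independent. Integration of $d\log|\eta_1|=dh+o(1)$ gives (\ref{growth}). Any solution satisfying (\ref{growth}) decays along rays on which $h\to-\infty$, which gives uniqueness.
\end{proof}

\begin{proposition}\label{p-large}
Fix $\delta'>0$ and let $\lambda\to\infty$ with $\Re\lambda\ge\delta'$. On the sheet $y\sim\lambda^2$, uniformly in $X$,
\[
\psi_2/\psi_1=-\frac u{2\lambda}+O(\lambda^{-2}),\qquad d\log\psi_1=\lambda\,d\xi+(c\lambda-4\lambda^3)\,dt+O(1).
\]
On the sheet $y\sim-\lambda^2$, the same expansions hold for $\psi_1/\psi_2$ and $-d\log\psi_2$.
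\end{proposition}

\begin{proof}
The ratio $\mu=\varphi_2/\varphi_1$ satisfies $\mu_\xi=-2\lambda\mu-u(1+\mu^2)$. A solution is given by $\mu=-\frac u{2\lambda}+\frac{u_\xi}{4\lambda^2}+\mu_1$ provided
\[
\mu_1(\xi)=-\int_{-\infty}^\xi e^{-2\lambda(\xi-\xi')}\left(\frac{u_{\xi\xi}}{4\lambda^2}+u\mu^2\right)d\xi' .
\]
Since $u,u_\xi,u_{\xi\xi}$ are bounded on $\R^2$, a contraction argument gives $\mu_1=O(\lambda^{-2})$. The corresponding $\varphi$ decays exponentially as $\xi\to-\infty$. The case $u=Q$, together with $W_0\sim\lambda^2\sigma_3$, shows that $\Re p>0$ on the sheet $y\sim\lambda^2$. Hence $\varphi$ is proportional to $\psi$ on this sheet. The second expansion follows from $V_{11}+V_{12}\mu=-4\lambda^3+O(1)$. The other sheet is treated in the same way, integrating from $+\infty$.
\end{proof}

\section{Weyl solutions at the branch points}

Here we show that the branch points are not essential singularities. Since $\Im\nu\ne0$, we can use $Z=\xi+\nu t$ as a complex coordinate in the plane.

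\begin{proposition}\label{p-branch}
\begin{itemize}
\item[(a)] The line spanned by $\psi(0,z)$ extends holomorphically to the two branch points of $\Gamma$.
\item[(b)] For every nonzero solution $\varphi$ of (\ref{LaxA}) with $\lambda=\lambda_I$, the angle between $\varphi(X)$ and $\ker W_0(\xi,\lambda_I)$ tends to zero as $|X|\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By complex conjugation, it suffices to consider $\lambda_I$. We use the form (\ref{normal}).

{\em Step 1: a complex structure.} Choose $R$ and a neighborhood of $\lambda_I$ in which $|\cR_{12}|\le\frac14|dZ|$ for $|Z|\ge R$. Write
\[
b=dZ+\cR_{12}=b_1\,dZ+b_2\,d\bar Z .
\]
Let $\zeta_\lambda$ be the quasiconformal homeomorphism of $\C$ which fixes $0$ and $1$ and has the Beltrami coefficient $b_2/b_1$ for $|Z|>R$ and $0$ for $|Z|\le R$. This coefficient is bounded by $\frac13$ and is continuous in $\lambda$ in the supremum norm. By the Ahlfors--Bers theorem \cite{AB}, $\zeta_\lambda$ exists, and $\zeta_\lambda^{\pm1}\to\zeta_{\lambda_I}^{\pm1}$ locally uniformly as $\lambda\to\lambda_I$. Fix $R_1$ such that $|\zeta_\lambda|<R_1$ on $|Z|\le R$ for all $\lambda$ near $\lambda_I$.

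Let $\chi^{(1)},\chi^{(2)}$ be the solutions of (\ref{normal}) equal to the coordinate vectors at the origin, and let $F_\lambda=\chi_1^{(1)}/\chi_1^{(2)}$. By (\ref{normal}),
\[
dF_\lambda=-\det(\chi^{(1)},\chi^{(2)})\,(\chi_1^{(2)})^{-2}\,b,
\]
and a similar formula holds for $1/F_\lambda$. Thus, for $|Z|>R$, $F_\lambda$ is a local diffeomorphism to the sphere with the same Beltrami coefficient as $\zeta_\lambda$. Hence it is a locally injective meromorphic function of $\zeta=\zeta_\lambda$ on $|\zeta|>R_1$.

For a polynomial $S$ of degree at most two, the function
\[
Y_\lambda[S]=S(F_\lambda)/F_\lambda'(\zeta)
\]
is therefore holomorphic on $|\zeta|>R_1$. It converges locally uniformly when $\lambda\to\lambda_I$ and $S$ converges.

{\em Step 2: $Y_{\lambda_I}[S]$ is bounded at infinity for at most one $S\ne0$, up to a factor.} Such polynomials, together with zero, form a linear space. For $Y_j=Y_{\lambda_I}[S_j]$ we have
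\[
Y_1Y_2'-Y_2Y_1'=Y_{\lambda_I}[S_1S_2'-S_2S_1'],
\]
where the polynomial on the right has degree at most two. Suppose that the space has dimension at least two. Choose $Y_2\not\equiv0$ with the largest possible order $j_2$ of vanishing at infinity, and $Y_1$ with order $j_1\in[0,j_2)$. Then $Y_1Y_2'-Y_2Y_1'$ has order exactly $j_1+j_2+1>j_2$, which is a contradiction.

{\em Step 3: the Weyl solutions give a bounded $Y_\lambda$.} Fix $z$ with small $y\neq0$. Let $\chi,\chi^*$ represent $\psi(\cdot,z),\psi(\cdot,z^*)$, normalized so that $a=\chi(0)$ and $a^*=\chi^*(0)$ are unit vectors. By Proposition \ref{p-weyl} and (\ref{slope}), $\chi_1\ne0$ for large $|Z|$. Its winding number along large circles is locally constant in $z$, so it is the same for $z$ and $z^*$. Hence
\[
g=(2\gamma y)^{-1}\log(\chi_1/\chi_1^*)
\]
is single-valued for large $|Z|$. By (\ref{normal}),
\[
dg=(2\gamma y)^{-1}\left(\chi_2/\chi_1-\chi_2^*/\chi_1^*\right)b .
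\]
By Proposition \ref{p-weyl} and (\ref{slope}), the factor in front of $b$ is within $\frac14$ of $1$ for large $|Z|$. Thus $|dg-dZ|\le\frac9{16}|dZ|$ there, and $g\to\infty$ as $Z\to\infty$.

On the other hand, $\chi_1/\chi_1^*=(a_1F_\lambda+a_2)/(a_1^*F_\lambda+a_2^*)$. Therefore $g$ is holomorphic in $\zeta$ and has a pole at infinity. Moreover, $1/g'(\zeta)$ is a nonzero multiple of $Y_\lambda[S_z]$, where
\[
S_z(F)=(a_1F+a_2)(a_1^*F+a_2^*).
\]
Hence $Y_\lambda[S_z]$ is bounded at infinity.

{\em Step 4: proof of (a).} Let $y\to0$ along any sequence for which $a$ and $a^*$ converge, so that $S_z\to S\ne0$. By the maximum principle, $|Y_\lambda[S_z]|$ is bounded on $|\zeta|\ge2R_1$ by its maximum on $|\zeta|=2R_1$. Hence $Y_{\lambda_I}[S]$ is bounded at infinity. By Step 2, $S$ does not depend on the sequence, up to a factor. Therefore the meromorphic function $a_1/a_2$ of $y$ has at most two limit points on the sphere as $y\to0$. The Casorati--Weierstrass theorem gives (a).

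{\em Step 5: proof of (b).} By (a), the two factors of $S$ are proportional. Thus $1/Y_{\lambda_I}[S]$ is the derivative of a M\"obius transform of $F_{\lambda_I}$. It follows that $F_{\lambda_I}$ is meromorphic at infinity, so the preimages of any given value do not accumulate there. In other words, for every nonzero solution at $\lambda_I$, the zeros of $\chi_1$ form a bounded set.

Suppose that $w=\chi_1/\chi_2$ satisfies $|w(Z_j)|\le C$ along a sequence $Z_j\to\infty$. Since $\cR\to0$ at infinity for $\lambda=\lambda_I$, equation (\ref{Ric}) gives $w(Z_j+Z)=w(Z_j)+Z+o(1)$ uniformly on $|Z|\le C+1$. By the degree argument, $w$ has a zero within distance $C+1$ of $Z_j$ for all large $j$. This contradiction shows that $w\to\infty$, which is (b).
\end{proof}

\section{Absence of radiation}

Here we continue the Weyl solutions across the imaginary axis. Take $\tau$ and $\delta$ from Proposition \ref{p-exp}(b). Choose points $X_n=(\tau t_n,t_n)$ with $t_n\to+\infty$ and $\tau t_n\in L\mathbb Z$, and set $\Theta_n=(\tau p+q)t_n$. Then $e^{\Theta_n}$ is holomorphic and nonzero on $\Gamma$, and $\psi^0(\pm X_n,z)=e^{\pm\Theta_n}v(z)$. The function
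\[
T_n(z)=e^{-2\Theta_n}\,\frac{\ell\psi(X_n,z)}{\ell\psi(-X_n,z)}
\]
does not depend on the normalization of $\psi$. By Proposition \ref{p-branch}(a), it is meromorphic on the part of $\Gamma$ where $\Re\lambda>0$.

We write $\lambda=s+i\kappa$ and denote the line $s=\delta$ by $\Lambda$. In the strip $0\le s\le2\delta$, let $\psi_\pm$ and $v_\pm$ be the values of $\psi$ and $v$ at $z=(\lambda,\mp\rho)$, where $\psi_\pm$ is defined for $s>0$. Unless stated otherwise, $T_n$ and $\Theta_n$ are evaluated at $(\lambda,-\rho)$. The vectors $v_\pm$ are bounded in the strip, and $d_0=\det(v_+,v_-)=\rho/f_+$ is bounded away from zero.

By Propositions \ref{p-weyl} and \ref{p-large}, at both points $X=X_n$ and $X=-X_n$,
\begin{equation}\label{wr}
\frac{\psi_\pm(X)}{\ell\psi_\pm(X)}=v_\pm+o(1),\qquad \det(\psi_+,\psi_-)=(1+o(1))\,d_0\,\ell\psi_+(X)\,\ell\psi_-(X)
\end{equation}
as $n\to\infty$, uniformly on every strip $\delta'\le s\le2\delta$ with $\delta'>0$.

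\begin{proposition}\label{p-trace}
For every large $n$, $T_n$ has a bounded holomorphic logarithm on $\delta/2\le s\le2\delta$. Moreover,
\begin{equation}\label{trace}
\Re\int_\Lambda\log T_n\,\frac{d\kappa}{\rho}\to0\quad\mbox{as }n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Since $\int_\Lambda d\kappa/\rho=\int_{i\R}d\kappa/\rho$ is real, the branch of the logarithm does not matter. Let $\Omega$ be the part of $\Gamma$ with $s\ge\delta/2$, with two fixed small discs around the branch points removed.

Let $r(X,z)\psi^0(X,z)$ be the orthogonal projection of $\psi(X,z)$ onto $\psi^0(X,z)$. Given a compact subset of $\Gamma^\circ$, Proposition \ref{p-weyl} provides $R$ such that $r(X,z)\ne0$ on it for $|X|\ge R$. It also gives
\[
T_n(z)=(1+o(1))\,r(X_n,z)/r(-X_n,z)
\]
uniformly on this subset. Moving $-X_n$ to $X_n$ within the connected set $|X|\ge R$ deforms the last quotient to $1$ through continuous nonvanishing functions of $z$. Hence $T_n$ has a single-valued logarithm on the subset for large $n$.

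By Proposition \ref{p-large}, applied to both $u$ and $Q$, $T_n$ has a bounded logarithm on each sheet of $\Omega$ outside a disc in $\lambda$ which is independent of $n$. Thus $\log T_n$ is holomorphic and bounded on $\Omega$ for every large $n$.

In a removed disc, choose $\psi$ holomorphic and nonzero. The number of zeros of $\ell\psi(\pm X_n,\cdot)$ in the disc is the winding number of $r(\pm X_n,\cdot)$ on its boundary. By the same deformation, this number is independent of $n$ for large $n$. By Proposition \ref{p-weyl}, the zeros tend to the branch point. Let $A$ be the primitive of the holomorphic differential $d\lambda/y$ which vanishes at the branch point. Integrating over the boundary of the disc, we obtain
\[
\oint\log T_n\,\frac{d\lambda}y=-\oint A\,d\log T_n=-2\pi i\Big(\sum_{\rm zeros}A-\sum_{\rm poles}A\Big)\to0 .
\]

Since $1/y=O(\lambda^{-2})$, Cauchy's theorem on $\Omega\cap\{s\ge\delta\}$ now yields
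\[
\int_\Lambda\left[\log T_n(z)-\log T_n(z^*)\right]\frac{d\kappa}\rho\to0 .
\]
On the other hand, (\ref{wr}) shows that $T_n(z)T_n(z^*)\to1$ uniformly on $\Lambda$. The two statements together give (\ref{trace}).
\end{proof}

\begin{proposition}\label{p-refl}
Let $\Pi(\lambda)$ be the projection of $\C^2$ onto $\psi_+(0)$ along $\psi_-(0)$. Then $\Pi$ extends to a bounded holomorphic function on $|s|<\delta$ with $\Pi(-\bar\lambda)=\Pi(\lambda)^\dagger$.
\end{proposition}

\begin{proof}
{\em Step 1: truncation.} Let $\varphi_n^\pm$ be the solutions of (\ref{LaxA}) with $\varphi_n^+(-X_n)=v_+$ and $\varphi_n^-(X_n)=v_-$. They are holomorphic on the closed strip $0\le s\le2\delta$. Let $\Pi_n$ be the projection onto $\varphi_n^+(0)$ along $\varphi_n^-(0)$. Its operator norm is given by $\log\|\Pi_n\|=g_n-\log|a_n|$, where
\[
a_n=\frac{\det(\varphi_n^+,\varphi_n^-)}{e^{2\Theta_n}d_0},\qquad
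g_n=\log\frac{|\varphi_n^+(0)|\,|\varphi_n^-(0)|}{|e^{2\Theta_n}d_0|}.
\]
The functions $g_n$ and $\log|a_n|$ are subharmonic and bounded above by $C_n(1+|\lambda|^3)$. On $i\R$, the flow is unitary, $\Re\Theta_n=0$, and $v_+\perp v_-$ because $W_0$ is Hermitian. Hence
\begin{equation}\label{bdry}
g_n=0,\qquad|a_n|\le1\qquad\mbox{on }i\R .
\end{equation}

Consider a strip $\delta'\le s\le2\delta$ and normalize $|\psi_\pm(0)|=1$. Then $\det(\psi_+,\psi_-)$ is bounded away from zero. The vectors $\psi_+(-X_n)$ and $\psi_-(X_n)$ are bounded uniformly in $\lambda$ and $n$. For bounded $\lambda$, this follows from (\ref{growth}) and Proposition \ref{p-exp}(b). For large $\lambda$, it follows from Proposition \ref{p-large}, since $\Re(-4\lambda^3)=12s\kappa^2-4s^3$.

We expand $\varphi_n^\pm$ in the basis $\psi_+,\psi_-$ by Cramer's rule at $\mp X_n$. By (\ref{wr}),
\[
\ell\psi_\pm(\mp X_n)\,\varphi_n^\pm=(1+o(1))\,\psi_\pm+o(1)\,|\psi_\pm(\mp X_n)|^2\,\psi_\mp .
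\]
Using (\ref{wr}) once more, we conclude that
\begin{equation}\label{conv}
\Pi_n\to\Pi,\qquad a_n/T_n\to1\qquad\mbox{uniformly on }\delta'\le s\le2\delta .
\end{equation}
In particular, Proposition \ref{p-trace} also holds for $a_n$, and $\log\|\Pi_n\|\le C\delta$ on $\Lambda$ for large $n$, with $C$ independent of $n$.

{\em Step 2: a sum rule.} Let $H_n$ be the bounded harmonic function on $0<s<\delta$ which equals $0$ on $i\R$ and $\log|a_n|$ on $\Lambda$. The function $B_n=H_n-\log|a_n|$ is superharmonic and vanishes on $\Lambda$. By (\ref{bdry}) and the Phragm\'en--Lindel\"of principle in the strip, $B_n\ge0$ and $g_n-H_n\le Cs$. Therefore
\begin{equation}\label{Pin}
\log\|\Pi_n\|\le Cs+B_n,\qquad0<s<\delta .
\end{equation}

Let $\omega(\lambda)=\Re\int_0^\lambda d\lambda'/\rho(\lambda')$. This harmonic function vanishes on $i\R$ and is positive on $\Lambda$ by Proposition \ref{p-exp}(b). Both $\omega$ and $\nabla\omega$ are $O(|\lambda|^{-2})$. For each $n$, $\nabla H_n$ is bounded, as one sees by reflecting $H_n$ across $i\R$ and $B_n$ across $\Lambda$. Green's identity gives $\int_\Lambda(\omega\,\partial_sH_n-H_n\partial_s\omega)\,d\kappa=0$. Using $\partial_s\log|a_n|=\partial_\kappa\arg a_n$, integration by parts, and $1/\rho=\partial_s\omega-i\partial_\kappa\omega$, we obtain
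\begin{equation}\label{flux}
\int_\Lambda\omega\,|\partial_sB_n|\,d\kappa=\int_\Lambda\left(\omega\,\partial_s\log|a_n|-\log|a_n|\,\partial_s\omega\right)d\kappa=-\Re\int_\Lambda\log a_n\,\frac{d\kappa}\rho\to0 .
\end{equation}

{\em Step 3: reflection.} Let $\mathbb D$ be a closed disc in the open strip $0<s<\delta$. Let $h_{\mathbb D}$ be the bounded harmonic function on the rest of the strip which equals $1$ on $\partial\mathbb D$ and $0$ on both boundary lines. By the minimum principle, $B_n\ge(\min_{\mathbb D}B_n)\,h_{\mathbb D}$. Hence
\[
|\partial_sB_n|\ge(\min_{\mathbb D}B_n)\,|\partial_sh_{\mathbb D}|\quad\mbox{on }\Lambda,
\]
and $\partial_sh_{\mathbb D}\ne0$ there by Hopf's lemma. By (\ref{flux}), $\min_{\mathbb D}B_n\to0$.

Since $\mathbb D$ is arbitrary, (\ref{conv}) and (\ref{Pin}) imply $\log\|\Pi\|\le Cs$ for $0<s<\delta$. A projection of rank one in $\C^2$ satisfies $\|\Pi-\Pi^\dagger\|^2=\|\Pi\|^2-1$. Thus $\Pi-\Pi^\dagger\to0$ as $s\to0$. The Schwarz reflection principle, applied to the scalar functions $\eta^\dagger\Pi(\lambda)\eta$ with $\eta\in\C^2$, completes the proof.
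\end{proof}

\section{The rogue {\em cn}-periodic waves}

Here we prove Theorem \ref{thm-cn}. For $u\in\cS$ and $z\in\Gamma^\circ$, let $W(X,\lambda)$ be the matrix with the eigenvectors $\psi(X,z)$, $\psi(X,z^*)$ and the eigenvalues $y$, $-y$. It depends on $z$ only through $\lambda$, and
\begin{equation}\label{W}
dW=[\cA,W],\qquad W^2=P(\lambda)I,\qquad {\rm tr}\,W=0,\qquad W(X,\bar\lambda)=\overline{W(X,\lambda)} .
\end{equation}

\begin{proposition}\label{p-rational}
The matrix $W$ is rational in $\lambda$, with $W(X,-\bar\lambda)=W(X,\lambda)^\dagger$ and $W\sim\lambda^2\sigma_3$ at infinity. Its only possible finite poles are the four roots of $P$. They have a common order $N(u)\ge0$, independent of $X$. Moreover, $N(u)=0$ if and only if $u=\pm u_{\rm cn}$.
\end{proposition}

\begin{proof}
By Propositions \ref{p-weyl} and \ref{p-branch}(a), $W$ is meromorphic for $\Re\lambda>0$, with poles at most at $\lambda_I$ and $\bar\lambda_I$. Near $i\R$ we have $W(0,\lambda)=\rho\,(I-2\Pi)$. By Proposition \ref{p-refl}, $W(0,\lambda)$ extends by reflection to the whole plane and is $O(\lambda^2)$ in $|s|\le\delta$.

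Let $M(X,\lambda)$ be the fundamental matrix of (\ref{LaxA}) with $M(0,\lambda)=I$. Then $W(X,\lambda)=MW(0,\lambda)M^{-1}$ has the same poles and the same reflection symmetry, and it grows at most like $e^{C|\lambda|^3}$ in $|s|\le\delta$. For $|s|\ge\delta$, Proposition \ref{p-large} gives $W\sim\lambda^2\sigma_3$. By the Phragm\'en--Lindel\"of principle for $W/\rho$, we have $W=O(\lambda^2)$ in the strip as well. Hence $W$ is rational. The four orders agree by symmetry.

If $u=\pm u_{\rm cn}$, then $W=W_0$ up to a translation, so $N(u)=0$. Conversely, let $N(u)=0$. By the symmetries,
\[
W=(\lambda^2+w_0)\sigma_3+\lambda w_1\sigma_3\sigma_1+w_2\sigma_1
\]
with real functions $w_j(X)$. The equation $\partial_\xi W=[U,W]$ gives $w_1=u$, $w_2=\frac12u_\xi$, and $\partial_\xi w_2=-2uw_0$. The equation $W^2=PI$ gives $w_0=\frac12u^2-\frac c4$. Hence $u_{\xi\xi}+2u^3=cu$, and (\ref{mKdV}) shows that $u$ depends only on $\xi$. Letting $t\to\infty$ in (\ref{class}) at fixed $\xi$ gives $u=\pm Q$.
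\end{proof}

We now recall the factorized form \cite{ZS} of the transformation (\ref{DT}). Let $\mathsf P_1$ be the orthogonal projection onto $\varphi$, and let
\[
D_1(\lambda)=I-\frac{k\,\mathsf P_1}{\lambda+\bar\lambda_I},\qquad D_2(\lambda)=I-\frac{k\,\mathsf P_2}{\lambda+\lambda_I},\qquad D=D_2D_1,
\]
where $\mathsf P_2$ is the orthogonal projection onto $D_1(\bar\lambda_I)\bar\varphi$. The rational matrix $D$ is holomorphic for $\Re\lambda\ge0$, unitary on $i\R$, and equal to $I$ at infinity. Its determinant is $f_-/f_+$, and its kernels at $\lambda_I$ and $\bar\lambda_I$ are spanned by $\varphi$ and $\bar\varphi$. By Liouville's theorem these properties determine $D$, so $D(\bar\lambda)=\overline{D(\lambda)}$.

The matrix $D/\det D$ is the Darboux matrix of \cite[Theorem 1 and Appendix A]{CP1} for the data $(\lambda_I,\varphi)$ and $(\bar\lambda_I,\bar\varphi)$. By that theorem, $\tilde u$ is a solution of (\ref{mKdV}), and $D$ maps solutions of (\ref{Lax}) for $u$ to solutions for $\tilde u$. The expansion of $D$ at infinity gives
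\begin{equation}\label{DT2}
\tilde u=u+2k\,(\mathsf P_1+\mathsf P_2)_{12}.
\end{equation}
The matrix $(\det D)D^{-1}$ has the same defining properties as $D$, and its kernel at $\lambda_I$ is the range of $D(\lambda_I)$. Hence the inverse of (\ref{DT}) is again a transformation (\ref{DT}).

Let $N=N(u)$. By (\ref{W}), the value of $(\lambda-\lambda_I)^NW$ at $\lambda_I$ is a nonzero nilpotent matrix. (For $N=0$, it is nonzero because $\lambda_I$ is a simple root of $P$.) Its kernel is spanned by a solution of (\ref{LaxA}), which we call {\em distinguished}.

\begin{proposition}\label{p-step}
Let $u\in\cS^\pm$, and let $\tilde u$ be given by (\ref{DT}). Then $\tilde u\in\cS^\mp$. If $\varphi$ is distinguished, then $N(\tilde u)=\max\{N(u)-1,0\}$. Otherwise $N(\tilde u)=N(u)+1$.
\end{proposition}

\begin{proof}
By (\ref{DT2}) and (\ref{Lax}), $\tilde u,\tilde u_x,\tilde u_{xx}$ are continuous functions of $u,u_x,u_{xx}$ and of the line spanned by $\varphi$. By Proposition \ref{p-branch}(b), this line approaches the line of the periodic eigenfunction of the background. The transformation with the periodic eigenfunction maps $\pm u_{\rm cn}$ to $\mp u_{\rm cn}$ \cite[Section 6]{CP1}. Hence $\tilde u\in\cS^\mp$. The same fact settles the case where $N=0$ and $\varphi$ is distinguished.

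For $z\in\Gamma^\circ$, the matrices $D^{\pm1}$ are bounded in $X$. By (\ref{growth}), $D\psi$ is the Weyl solution for $\tilde u$, so $\tilde W=DWD^{-1}$. The factor $D_2$ is invertible at $\lambda_I$. In an orthonormal basis which starts with $\varphi/|\varphi|$,
\[
W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&-W_{11}\end{pmatrix},\qquad
D_1WD_1^{-1}=\begin{pmatrix}W_{11}&\epsilon W_{12}\\\epsilon^{-1}W_{21}&-W_{11}\end{pmatrix},\qquad\epsilon=\frac{\lambda-\lambda_I}{\lambda+\bar\lambda_I}.
\]
If $\varphi$ is not distinguished, then $W_{21}$ is exactly of size $\epsilon^{-N}$, and the order becomes $N+1$. If $\varphi$ is distinguished and $N\ge1$, then $W_{12}$ is exactly of size $\epsilon^{-N}$ and $W_{11}=O(\epsilon^{1-N})$. Therefore $W_{21}=(P-W_{11}^2)/W_{12}=O(\epsilon^{2-N})$, and the order becomes $N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cn}]
By Proposition \ref{p-step}, all iterated transforms of $\pm u_{\rm cn}$ belong to $\cS$. Conversely, let $u\in\cS$. By Propositions \ref{p-rational} and \ref{p-step}, $N(u)$ transformations with distinguished solutions reduce $u$ to $\pm u_{\rm cn}$. Their inverses produce $u$ from $\pm u_{\rm cn}$. One transformation raises $N(u)$ by at most one, so $N(u)$ is the order of $u$.

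(a) A solution $\tilde u$ of order $N+1$ has exactly one lowering Darboux matrix. Hence it arises from exactly one solution $u$ of order $N$ and one line of solutions $\varphi$ which is not distinguished. For each $u$, these lines form a projective line with one point removed, that is, a copy of $\C$. Induction on $N$ gives (a).

(b) An orthogonal projection $\mathsf P$ of rank one satisfies $|\mathsf P_{12}|\le\frac12$, and $\mathsf P_{12}=\frac12$ only if its range is spanned by $(1,1)^t$. If $\varphi$ is proportional to $(1,1)^t$ at a point, then $\mathsf P_2=\mathsf P_1$ there. By (\ref{DT2}), $|\tilde u-u|\le2k$, and $\tilde u-u=2k$ exactly at the points where $\varphi$ is proportional to $(1,1)^t$. This gives the bound $(2N+1)k$.

Suppose that the bound is attained. After a change of sign and a translation, $u(0,0)=(2N+1)k$ and the chain of transformations starts from $u_{\rm cn}$. Every step must use $\varphi(0,0)=(1,1)^t$ up to a factor, which determines $u$. Conversely, $N$ such steps give $u(0,0)=(2N+1)k$. By the bound just proved, this solution has order exactly $N$.
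\end{proof}

\appendix

\section{Proof of Proposition \ref{p-exp}}

Here we write $E=\lambda^2$ and $E_I=\lambda_I^2$, so that $P=E^2-\frac c2E+\frac1{16}=(E-E_I)(E-\bar E_I)$.

\medskip

(a) If $\lambda>0$, then $q$ is real and nonzero. By conjugation, it remains to consider $\Im E>0$. Suppose that $\Re q=0$, so that $q^2=16EP<0$. Then $E$ and $\bar E$ are roots of the real cubic $x^3-\frac c2x^2+\frac1{16}x-\frac1{16}q^2$. Its third root is $\frac c2-2\Re E$, and the product of the roots is negative. Hence $E$ lies in the quadrant
\[
\Re E>c/4,\qquad\Im E>0 .
\]
We choose the branch of $y$ with values in the first quadrant and show that $\Re p>0$ there. By (\ref{pq}),
\[
dp=\left(\lambda-\frac{E_*}\lambda\right)\frac{dE}{2y},
\]
so $\Re p=\Re\lambda+O(1)\to+\infty$ at infinity. By the minimum principle, it suffices to prove that $\Re p\ge0$ on the boundary.

The vertical side $E=\frac c4+iY$ contains $E_I$, where $\Re p=0$. Above $E_I$ we have $y=i|y|$ and $|E|>\frac14$, so by (\ref{Estar})
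\[
\partial_Y\Re p=\frac{\Re\lambda}{2|y|}\left(1-\frac{E_*}{|E|}\right)>0 .
\]
Below $E_I$ we have $y>0$ and
\[
-\partial_Y\Re p=\frac{\Im\lambda}{2y}\left(1+\frac{E_*}{|E|}\right).
\]
If $E_*\ge0$, then $\Re p$ increases as we descend from $E_I$ to $c/4$. It continues to increase along the real side, where $E>E_*$.

If $E_*<0$, then on the real side $\Re p=0$ for $E\le0$. For $E>0$ we have $\Re p>0$, by integration along the real axis from $E=0$ with $y>0$. As we descend from $E_I$, $|E|$ decreases from $\frac14$, so $\Re p$ first increases and afterwards can only decrease. Since it is nonnegative at both ends of the segment, it is nonnegative on the segment. This proves (a).

\medskip

(b) On the sheet $y=-\rho$, formula (\ref{pq}) gives
\[
\frac{d}{d\lambda}(\tau p+q)=\frac{n(E)}{\rho},\qquad n(E)=12E^2-4cE+\tfrac14-\tau(E-E_*) .
\]
We choose $\tau$ so that $n(E)>0$ for all $E\le0$. If $c\ge0$, we take $\tau=0$. If $c<0$, we take $\tau=24E_*-4c$, and then
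\[
n(E)=12(E-E_*)^2+\tfrac14(1-c^2)-cm+3m^2>0 .
\]
The functions $n/\rho$ and $1/\rho$ are positive on $i\R$. At infinity they behave like $-12\lambda^2$ and $-\lambda^{-2}$. Hence both have positive real parts on a strip $|\Re\lambda|\le2\delta$ with small $\delta$. Since $\Re(\tau p+q)=0$ on $i\R$, integration in $\Re\lambda$ proves (b). \qed

\end{document}
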